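\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{parskip}

\newcommand{\End}{\mathrm{End}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hofib}{\mathrm{hofib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cof}{\rightarrowtail}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{The $K$-Theory of Endomorphisms of Spaces via Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
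We give a short proof of Levikov's non-linear version of Grayson's theorem. It identifies the reduced $K$-theory of endomorphisms of $M$-spaces with the loops on the reduced $K$-theory of a localisation of the category of $(M\times\NN)$-spaces. The non-linear projective line is not needed: we apply Waldhausen's fibration theorem to the category of pairs of parallel maps.
\end{abstract}

\maketitle

\section{Introduction}

For a ring $R$, the difference between $K(R[t])$ and $K(R)$ is measured by nilpotent endomorphisms of projective modules. After Almkvist's work on $K_0$ (\cite{Alm74}), Grayson (\cite{Gra77}) extended this description to endomorphisms annihilated by some member of a multiplicative set $S$ of monic central polynomials containing $t$. With $\tilde S$ the set of reverse polynomials, his theorem reads
\begin{equation}\label{eq:Grayson}
\tilde K_i(\End^S(R))\cong\tilde K_{i+1}(\tilde S^{-1}R[t]).
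\end{equation}
In the algebraic $K$-theory of spaces, the nil-terms were constructed in \cite{FTI} and related to nilpotent endomorphisms by Klein and Williams (\cite{KW08}). Levikov (\cite{Lev15}) obtained the analogue of \eqref{eq:Grayson} for arbitrary $S$. This is Theorem \ref{Main} below, and our purpose is to simplify its proof.

The proofs in \cite{KW08} and \cite{Lev15} pass through a projective line. One sets up a category of sheaves of spaces, computes its $K$-theory by means of twists and global sections, compares it with an affine chart, and proves a finite domination statement for torsion sheaves. We use instead the category of \emph{pencils}, that is, of pairs of maps $a,b\colon X\rightrightarrows Y$. A pencil presents an $(M\times\NN)$-space, the homotopy coequaliser of $a$ and $tb$. There are three things to check.
\begin{enumerate}
\item The $K$-theory of pencils consists of two copies of $A$-theory. This is immediate from additivity.
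\item Every finite $(M\times\NN)$-space is presented by a pencil. This is seen one cell at a time.
\item The pencils which vanish in the localisation are, up to suspension and weak equivalence, those of the form $(\id,f)$ with $f$ in $\End^S$.
\end{enumerate}
The fibration theorem does the rest. The only results on $K$-theory that we quote are the general theorems listed in \S\ref{tools} and, for finitely dominated spaces, the cofinality theorems in \S\ref{fd}.

The ideas have algebraic ancestors. Pencils are representations of the Kronecker quiver, whose relation to the projective line is due to Beilinson (\cite{Bei78}). Step (2) is a form of Higman's linearisation trick (\cite{Hig40}), in the spirit of Waldhausen's Mayer--Vietoris presentations (\cite{Wal78}); see also Ranicki's approach through localisations of triangular matrix rings (\cite{Ran03}). The computation of the cokernel of $1-tf$ in step (3) can be found in \cite[\S4]{KM20}. The closest recent work is that of Land and Tamme (\cite{LT23}) and of Kirstein and Kremer (\cite{KK24}). They deduce the nilpotent case, for all localising invariants, from a theorem on pushouts of stable $\infty$-categories, and pencils are a special case of the oriented fibre products they use. What we add is a direct argument for all $S$, which needs neither that theorem nor a translation of the categories of spaces into stable $\infty$-categories.

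\section{Definitions and Main Theorem}

\subsection{}
Let $M$ be the realisation of a simplicial monoid. We work with based, compactly generated left $M$-spaces. A \emph{cofibration} is a retract of a map obtained by attaching cells $M\times D^n$, and a \emph{weak equivalence} is a weak homotopy equivalence of underlying spaces. Cylinders, cones and suspensions are reduced. Every object is fibrant in this model structure. Hence weak equivalences of cofibrant objects are homotopy equivalences, trivial cofibrations have retractions, and a cofibration lifts against a weak equivalence up to homotopy relative to its source.

Let $\CC(M)$ be the category of cofibrant objects. For $?=f,hf,fd$ let $\CC_?(M)$ be the Waldhausen category of those which are, respectively, finite, weakly equivalent to a finite object, or retracts of objects of the latter kind. In $\CC_f(M)$ cofibrations are understood to be finite sequences of cell attachments, so that pushouts remain finite. We write $K$ for the connective $K$-theory spectrum and put $A^?(\ast,M)=K(\CC_?(M))$.

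Let $\Lambda=\ZZ[\pi_0M]$. For $Y$ in $\CC(M)$ put
\[
H_*Y=\tilde H_*\big((\pi_0M)_+\wedge_MY;\ZZ\big).
\]
This is a homology theory with values in $\Lambda$-modules. On an $M$-CW complex it is computed by the cellular chain complex, which consists of free $\Lambda$-modules.

\begin{lemma}\label{Hurewicz}
A map in $\CC(M)$ which induces an isomorphism on $H_*$ becomes a weak equivalence after two suspensions.
\end{lemma}

\begin{proof}
Replace the mapping cone by an $M$-CW complex. Its cellular chain complex $C_*$ is acyclic, free and bounded below, hence contractible. The skeleta give a spectral sequence with $E^1_{pq}=H_q(M;\ZZ)\otimes_\Lambda C_p$ converging to the reduced integral homology of the cone, and $E^2=0$. So the map is an integral homology isomorphism. Double suspensions are simply connected, and Whitehead's theorem applies.
\end{proof}

\subsection{}
Let $T$ be a multiplicative set of central elements of $\Lambda[x]$. Call a $\Lambda[x]$-module $V$ \emph{$T$-nilpotent} if some $h\in T$ acts locally nilpotently on it, that is, if $V[h^{-1}]=0$. These modules form a Serre class.

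Fix a multiplicative set $S$ of monic polynomials which contains the powers of $x$ and has coefficients in $\ZZ[\mathcal Z\pi_0M]$, where $\mathcal Z$ denotes the centre. The objects of $\End^S_?(M)$ are the pairs $(Y,f)$, with $Y$ in $\CC_?(M)$ and $f$ a self-map of $Y$, such that $H_*Y$ is $S$-nilpotent when $x$ acts by $f_*$. Morphisms commute strictly with the self-maps. Cofibrations and weak equivalences are defined by the forgetful functor $p\colon(Y,f)\mapsto Y$. By the Mayer--Vietoris sequence this is a Waldhausen category. Put
\[
\tilde K(\End^S_?(M))=\hofib\big(p\colon K(\End^S_?(M))\to A^?(\ast,M)\big).
\]

\subsection{}
Let $N=M\times\NN$, and let $t$ be the generator of $\NN$. An $M$-space $Y$ gives an $N$-space $Y[t]=\bigvee_{k\geq0}Yt^k$. A cofibrant $N$-space $Z$ is also a cofibrant $M$-space, and $H_*Z$ is a $\Lambda[t]$-module. Induction over the cells shows that $t\colon Z\to Z$ is a cofibration of $M$-spaces. Its quotient $Z/tZ$ has one $M$-cell for each $N$-cell of $Z$.

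For $h\in S$ of degree $n$ put $\tilde h(t)=t^nh(t^{-1})$. These polynomials have constant term $1$ and form a multiplicative set $\tilde S$. Call $Z$ \emph{$\tilde S$-contractible} if $H_*Z$ is $\tilde S$-nilpotent, and call a map an \emph{$\tilde S$-equivalence} if its mapping cone is $\tilde S$-contractible. These are the maps inducing isomorphisms on $H_*$ modulo a Serre class, so they satisfy the gluing, saturation and extension axioms. Let $\cR^S_?(M)$ be the category $\CC_?(N)$ with the $\tilde S$-equivalences as weak equivalences.

\begin{lemma}\label{modt}
If $Z$ is $\tilde S$-contractible, then $H_*(Z/tZ)=0$.
\end{lemma}

\begin{proof}
Suppose that $\tilde h(t)=1-tq(t)$ is locally nilpotent on $H_*Z$. Then $tq(t)=1-\tilde h(t)$ is bijective on $H_*Z$, and hence so is $t$.
\end{proof}

By Lemmas \ref{Hurewicz} and \ref{modt}, the projection $\varepsilon(Z)=\Sigma^2(Z/tZ)$ is an exact functor $\cR^S_?(M)\to\CC_?(M)$. Double suspension induces the identity on $K$-theory, so $Y\mapsto Y[t]$ induces a section of $\varepsilon$. Put
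\[
E^S_?(M)=\hofib\big(\varepsilon\colon K(\cR^S_?(M))\to A^?(\ast,M)\big).
\]

\begin{theorem}[{\cite[Theorem 2.5]{Lev15}}]\label{Main}
For $?=f,hf,fd$ there is a natural homotopy equivalence of connective spectra
\[
\tilde K(\End^S_?(M))\simeq\Omega E^S_?(M).
\]
\end{theorem}

For $S=\{x^n\}$ and $M$ the loop group of a connected space, this is the theorem of Klein and Williams.

\begin{remark}
We compare our conventions with those of \cite{Lev15}.
\begin{enumerate}
\item There the coefficients are taken to act by stable $M$-maps, so that $h(f)$ and $\tilde h(t)$ are stable self-maps inducing the corresponding operators on $H_*$. One asks that $h(f)$ be stably null, respectively that the telescope of $\tilde h(t)$ be stably contractible, for some $h\in S$. These conditions agree with ours. Indeed, by Lemma \ref{Hurewicz} the telescope of a stable self-map $g$ is stably contractible if and only if $g_*$ is locally nilpotent on $H_*$. On a finitely dominated $M$-space this holds, by compactness, if and only if a power of $g$ is stably null; and $h^k\in S$ for all $k$. The homological wording spares us from realising central elements of $\pi_0M$ by equivariant maps.
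\item The projection in \cite{Lev15} is described as the quotient by the action of $t$. We take this to be $Z/tZ$, since the orbit space does not respect $\tilde S$-equivalences when $x-1\in S$. Whenever the orbit space does define a retraction of $A^?(\ast,M)\to K(\cR^S_?(M))$, it has the same fibre, namely the cofibre of that map.
\item As usual, $\Omega$ is formed in connective spectra, or equivalently in infinite loop spaces. This matters only for $?=fd$, where $\pi_0E^S_?(M)$ need not vanish.
\item Naturality refers to homomorphisms $M\to M'$ carrying $S$ into $S'$. Extension of scalars preserves both nilpotence conditions, since each says that the telescope of a self-map of the cellular chain complex is contractible.
\end{enumerate}
\end{remark}

\section{Pencils}

\subsection{}
We now drop $M$ from the notation for our categories, and write $A^?$ for $A^?(\ast,M)$.

\begin{definition}
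A \emph{pencil} is a diagram $\xi=(a,b\colon X\rightrightarrows Y)$ in $\CC_?(M)$. Pencils form a Waldhausen category $\cP_?$, with cofibrations, weak equivalences and cylinders defined componentwise. We call $s(\xi)=X$ the \emph{source} of $\xi$.
\end{definition}

The $N$-space \emph{presented} by $\xi$ is the homotopy coequaliser of the two maps $a,tb\colon X[t]\to Y[t]$, that is,
\[
L\xi=Y[t]\cup(X\wedge I_+)[t],\qquad (x,0)t^k\sim a(x)t^k,\quad (x,1)t^k\sim b(x)t^{k+1}.
\]
We regard $Y=Yt^0$ as a subspace of $L\xi$. Being a double mapping cylinder, $L$ is an exact functor $\cP_?\to\CC_?(N)$. Three properties can be read off from the definition.
\begin{itemize}
\item[(L1)] $L\xi/tL\xi$ is the mapping cone of $a$.
\item[(L2)] Attaching an $M$-cell to $Y$ attaches an $N$-cell to $L\xi$ along the same map.
\item[(L3)] If $b$ is a weak equivalence, then so is $Y\subset L\xi$. Indeed, as an $M$-space $L\xi$ is built from $Y$ by successively attaching copies of the mapping cylinder of $b$ along $X$.
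\end{itemize}

\subsection{Auxiliary results}\label{tools}
Each of our Waldhausen categories has a cylinder functor satisfying the cylinder axiom, and its weak equivalences are saturated and closed under retracts. For such categories we use the following.

\emph{Additivity} (\cite[1.3.2, 1.4.2, 1.6.2]{Wal85}). If $F'\cof F\twoheadrightarrow F''$ is a cofibration sequence of exact functors, then $F$ and $F'\vee F''$ induce homotopic maps on $K$-theory. Suspension induces $-1$. Consequently, if a full Waldhausen subcategory $\cA\subset\cB$ is closed under cylinders and contains $\Sigma^n\cB$ for some $n$, then $K(\cA)\to K(\cB)$ is an equivalence. We call this the \emph{suspension argument}.

\emph{Fibration} (\cite[1.6.4]{Wal85}). Let $v$ be a coarser class of weak equivalences on $\cA$ which also satisfies the extension axiom, and let $\cA^v$ consist of the objects $v$-equivalent to $\ast$. Then $K(\cA^v)\to K(\cA)\to K(\cA,v)$ is a homotopy fibration sequence.

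\emph{Approximation} (\cite[1.6.7]{Wal85}, in the form of \cite[Prop.~2.14]{Cis10}). Let $F\colon\cA\to\cB$ be an exact functor which reflects weak equivalences. Suppose that for every map $FU\to B$ there are a map $u\colon U\to U'$ and a commutative square
\[
\begin{CD}
FU @>>> B\\
@V{Fu}VV @VV{\simeq}V\\
FU' @>{\simeq}>> B'.
\end{CD}
\]
Then $F$ induces an equivalence on $K$-theory.

\begin{proposition}\label{two copies}
The map $(s,\varepsilon L)\colon K(\cP_?)\to A^?\times A^?$ is an equivalence.
\end{proposition}

\begin{proof}
Let $i(X,Y)$ be the pencil $X\rightrightarrows Y$ with both maps constant. Additivity, applied to
\[
(\ast\rightrightarrows Y)\cof(X\rightrightarrows Y)\twoheadrightarrow(X\rightrightarrows\ast),
\]
shows that $i\colon A^?\times A^?\to K(\cP_?)$ is an equivalence, with inverse $\xi\mapsto(X,Y)$. By (L1), the composite $(s,\varepsilon L)\circ i$ sends $(X,Y)$ to $(X,\Sigma^2(Y\vee\Sigma X))$. On $K$-theory this is the invertible matrix $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
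\end{proof}

The next lemma is our version of Higman's trick.

\begin{lemma}\label{Higman}
Given a pencil $\xi$ and a map $\beta\colon S^{n-1}\to L\xi$, there is a morphism $\xi\to\xi'=(X'\rightrightarrows Y')$ such that $L\xi\to L\xi'$ is a trivial cofibration and $\beta$ is homotopic in $L\xi'$ to a map into $Y'$.
\end{lemma}

\begin{proof}
Factor $b$ through its mapping cylinder as $X\cof X_1\xrightarrow{q}Y$, and let $Y_1=X_1\cup_XY$ be the pushout along $a$. Let $a_1\colon X_1\to Y_1$ be the canonical map, and let $b_1$ be $q$ followed by $Y\cof Y_1$. This defines a cofibration of pencils $\xi\cof\xi_1$. The space $L\xi_1$ is obtained from $L\xi$ by attaching $(X_1\wedge I_+)[t]$ along
\[
\big(X\wedge I_+\cup X_1\times\{1\}\big)[t],
\]
where $X_1\times\{1\}$ is mapped by $tq$. The free end $X_1\times\{0\}$ supplies the new part of $Y_1$. Hence $L\xi\to L\xi_1$ is a trivial cofibration.

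Iterate to obtain $\xi\cof\xi_1\cof\xi_2\cof\cdots$, and let $\xi_\infty$ be the union, a pencil with no finiteness condition. Its map $b_\infty$ is the colimit of the weak equivalences $X_{k+1}\to Y_k$, so it is a weak equivalence. By (L3), $\beta$ is homotopic in $L\xi_\infty$ to a map into $Y_\infty$. By compactness this already happens for some $\xi_k$, which we take as $\xi'$.
\end{proof}

\section{The Proof}

\subsection{}
The theorem will follow by comparing Proposition \ref{two copies} with the following sequence. Define an exact functor $J\colon\End^S_?\to\cP_?$ by $J(Y,f)=(\id,f\colon Y\rightrightarrows Y)$.

\begin{proposition}\label{sequence}
For $?=f,hf$ there is a homotopy fibration sequence of spectra
\[
K(\End^S_?)\xrightarrow{\ J\ }K(\cP_?)\xrightarrow{\ L\ }K(\cR^S_?).
\]
\end{proposition}

\begin{proof}
Let $v$ be the class of morphisms of pencils which $L$ takes to $\tilde S$-equivalences. The fibration theorem gives a sequence
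\[
K(\cP^v_?)\to K(\cP_?)\to K(\cP_?,v).
\]
Its outer terms are identified in Lemmas \ref{base} and \ref{fibre} below.
\end{proof}

\begin{lemma}\label{base}
For $?=f,hf$ the map $L\colon K(\cP_?,v)\to K(\cR^S_?)$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $L$ reflects weak equivalences by the definition of $v$. By the approximation theorem it suffices to factor a given map $L\xi\to Z$ as $L\xi\to L\xi'\xrightarrow{\rho}Z$, where the first map comes from a morphism of pencils and $\rho$ is an ordinary weak equivalence.

We may assume that $Z$ is obtained from $L\xi$ by attaching finitely many cells. To see this, choose homotopy equivalences $F_0\to L\xi$ and $F\to Z$ from finite objects, and a map $F_0\to F$ making the square commute up to homotopy. The double mapping cylinder of $L\xi\leftarrow F_0\to F$ is of the required form, and it maps to $Z$ by a weak equivalence under $L\xi$.

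We induct on the number of cells. Suppose that $\rho\colon L\xi'\to Z$ has been found, and attach another cell to $Z$ along $\alpha\colon S^{n-1}\to Z$. Then $\alpha\simeq\rho\beta$ for some $\beta\colon S^{n-1}\to L\xi'$. Enlarge $\xi'$ by Lemma \ref{Higman}, and extend $\rho$ by a retraction of the resulting trivial cofibration. We may then assume that $\beta$ maps into $Y'$. Attach an $M$-cell to $Y'$ along $\beta$. By (L2) this attaches an $N$-cell to $L\xi'$ along $\beta$. The homotopy $\rho\beta\simeq\alpha$ extends $\rho$ to a weak equivalence
\[
L\xi'\cup_\beta(N\times D^n)\to Z\cup_\alpha(N\times D^n).\qedhere
\]
\end{proof}

\subsection{}
We turn to the fibre. Here $?$ is arbitrary.

\begin{lemma}\label{acyclic}
A pencil $\xi$ lies in $\cP^v_?$ if and only if $a_*\colon H_*X\to H_*Y$ is bijective and $H_*X$ is $S$-nilpotent when $x$ acts by $\varphi=a_*^{-1}b_*$. In particular, a pencil $(\id,f\colon Y\rightrightarrows Y)$ lies in $\cP^v_?$ if and only if $(Y,f)$ lies in $\End^S_?$.
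\end{lemma}

\begin{proof}
If $L\xi$ is $\tilde S$-contractible, then $a_*$ is bijective by (L1) and Lemma \ref{modt}. So assume that $a_*$ is bijective, and use it to identify $H_*Y$ with $V=H_*X$. In the Mayer--Vietoris sequence
\[
\cdots\to V[t]\xrightarrow{\ 1-t\varphi\ }V[t]\to H_*L\xi\to\cdots
\]
the map $1-t\varphi$ is injective. Hence $H_*L\xi$ is its cokernel, which is $V[\varphi^{-1}]$ with $t$ acting as $\varphi^{-1}$. For $h\in S$ of degree $n$, the polynomial $\tilde h(t)$ acts on this module as $\varphi^{-n}h(\varphi)$. Therefore
\[
(H_*L\xi)[\tilde h(t)^{-1}]=V[(\varphi\,h(\varphi))^{-1}].
\]
If $V[h(\varphi)^{-1}]=0$, then the right side vanishes. Conversely, if the right side vanishes, then $V$ is $S$-nilpotent because $xh\in S$.
\end{proof}

\begin{lemma}\label{fibre}
The map $J\colon K(\End^S_?)\to K(\cP^v_?)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\cE\subset\cP^v_?$ consist of the pencils for which $a$ is a weak equivalence. It contains $\Sigma^2\cP^v_?$ by Lemmas \ref{acyclic} and \ref{Hurewicz}. By the suspension argument it is enough to apply the approximation theorem to $J\colon\End^S_?\to\cE$. This functor clearly reflects weak equivalences.

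A morphism $J(W,e)\to\xi$ amounts to a map $g\colon W\to X$ with $bg=age$. Factor $g$ through its mapping cylinder as $W\cof W'\xrightarrow{q}X$. Since $aq$ is a weak equivalence, $e$ extends to a map $e'\colon W'\to W'$ for which there is a homotopy $\Theta\colon bq\simeq aqe'$ relative to $W$.

We make this homotopy part of the pencil. Form $X'$ by attaching $W'\wedge I_+$ to $X$ along $W'\times\{0\}\cup W\wedge I_+$, by means of the projection to $W'$ followed by $q$. Let $r\colon X'\to X$ be the evident deformation retraction, and let $j\colon W'\to X'$ be the end of the cylinder at $1$. Put
\[
\xi'=(ar,\ b\cup\Theta\colon X'\rightrightarrows Y).
\]
Then $rj=q$ and $(b\cup\Theta)j=aqe'$. So we have a commutative square of pencils
\[
\begin{CD}
J(W,e) @>{(g,\,ag)}>> \xi\\
@VVV @VV{\simeq}V\\
J(W',e') @>{(j,\,aq)}>{\simeq}> \xi'.
\end{CD}
\]
The two lower pencils are weakly equivalent to $\xi$, so they lie in $\cE$. By Lemma \ref{acyclic}, $(W',e')$ lies in $\End^S_?$.
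\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{Main} for $?=f,hf$]
The composable maps
\[
K(\cP_?)\xrightarrow{\ L\ }K(\cR^S_?)\xrightarrow{\ \varepsilon\ }A^?
\]
give a homotopy fibration sequence $\hofib(L)\to\hofib(\varepsilon L)\to\hofib(\varepsilon)$. By Proposition \ref{sequence}, $J$ identifies the first term with $K(\End^S_?)$. By Proposition \ref{two copies}, $s$ identifies the second with $A^?$. Since $sJ=p$, the sequence becomes
\[
K(\End^S_?)\xrightarrow{\ p\ }A^?\longrightarrow E^S_?.
\]
Thus $\hofib(p)\simeq\Omega E^S_?$. The equivalence is natural, because $J$, $L$, $s$ and $\varepsilon$ commute with extension of scalars.
\end{proof}

\subsection{}\label{fd}
It remains to see that neither side changes when $hf$ is replaced by $fd$. We use two results of Thomason.

First, let $\cA$ be a Waldhausen category as in \S\ref{tools}, let $\sigma\colon K_0\cA\to G$ be a surjective homomorphism, and let $\cA^\sigma$ be the full subcategory on which $\sigma$ vanishes. Then the cofibre of $K(\cA^\sigma)\to K(\cA)$ is the Eilenberg--Mac\,Lane spectrum of $G$ (\cite[1.10.1]{TT90}).

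Second, let $\mathcal D'$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$, such that every object of $\mathcal D$ is a summand of an object of $\mathcal D'$. Then an object lies in $\mathcal D'$ if and only if its class in $K_0\mathcal D/K_0\mathcal D'$ is zero (\cite[Theorem 2.1]{Tho97}). Apply this to the Spanier--Whitehead category of $\CC_{fd}(M)$ and the subcategory generated by the finite objects. It gives the finiteness obstruction $\sigma(Y)$, which is additive in cofibration sequences and vanishes exactly when some suspension of $Y$ is homotopy finite. The same holds over $N$.

\begin{proof}[Proof of Theorem \ref{Main} for $?=fd$]
Let $\cT_?\subset\CC_?(N)$ consist of the $\tilde S$-contractible objects. Let $\cA_?$ be one of
\[
\End^S_?,\qquad\CC_?(M),\qquad\cT_?,\qquad\CC_?(N),
\]
with ordinary weak equivalences, and let $\sigma$ be the obstruction of the underlying $M$-space or $N$-space. Then $\cA^\sigma_{fd}$ is the increasing union of the subcategories of objects whose $n$-th suspension lies in $\cA_{hf}$. By the suspension argument it has the $K$-theory of $\cA_{hf}$. Hence the cofibre of $K(\cA_{hf})\to K(\cA_{fd})$ is the Eilenberg--Mac\,Lane spectrum of the image of $\sigma$.

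For $\End^S_{fd}$ and $\CC_{fd}(M)$ the two images coincide, because every $Y$ carries the constant endomorphism. So $\tilde K(\End^S_{hf})\to\tilde K(\End^S_{fd})$ is an equivalence.

For $\cT_{fd}$ and $\CC_{fd}(N)$ the first image is a subgroup of the second. The fibration sequences $K(\cT_?)\to K(\CC_?(N))\to K(\cR^S_?)$ therefore show that the cofibre of $K(\cR^S_{hf})\to K(\cR^S_{fd})$ is concentrated in degree $0$. Thus this map is bijective on $\pi_i$ for $i\geq1$, and so is $A^{hf}\to A^{fd}$. Since $\varepsilon$ has a section, the same is true of $E^S_{hf}\to E^S_{fd}$. Altogether we have natural equivalences
\[
\tilde K(\End^S_{fd})\simeq\tilde K(\End^S_{hf})\simeq\Omega E^S_{hf}\simeq\Omega E^S_{fd}.\qedhere
\]
\end{proof}

\begin{thebibliography}{HKV+01}

\bibitem[Alm74]{Alm74}
G.~Almkvist, \emph{The Grothendieck ring of the category of endomorphisms}, J. Algebra \textbf{28} (1974), 375--388.

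\bibitem[Bei78]{Bei78}
A.~A. Beilinson, \emph{Coherent sheaves on $\mathbf P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[Cis10]{Cis10}
D.-C. Cisinski, \emph{Invariance de la $K$-th\'eorie par \'equivalences d\'eriv\'ees}, J. K-Theory \textbf{6} (2010), 505--546.

\bibitem[Gra77]{Gra77}
D.~R. Grayson, \emph{The $K$-theory of endomorphisms}, J. Algebra \textbf{48} (1977), 439--446.

\bibitem[Hig40]{Hig40}
G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem[HKV+01]{FTI}
T.~H\"uttemann, J.~R. Klein, W.~Vogell, F.~Waldhausen and B.~Williams, \emph{The ``fundamental theorem'' for the algebraic $K$-theory of spaces. I}, J. Pure Appl. Algebra \textbf{160} (2001), 21--52.

\bibitem[KK24]{KK24}
D.~Kirstein and C.~Kremer, \emph{A twisted Bass--Heller--Swan decomposition for localising invariants}, arXiv:2410.22877.

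\bibitem[KM20]{KM20}
J.~R. Klein and C.~Malkiewich, \emph{$K$-theoretic torsion and the zeta function}, arXiv:2009.10120.

\bibitem[KW08]{KW08}
J.~R. Klein and E.~B. Williams, \emph{The ``fundamental theorem'' for the algebraic $K$-theory of spaces. III. The nil-term}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3025--3033.

\bibitem[Lev15]{Lev15}
F.~Levikov, \emph{The $K$-theory of endomorphisms of spaces}, arXiv:1511.08376.

\bibitem[LT23]{LT23}
M.~Land and G.~Tamme, \emph{On the $K$-theory of pushouts}, arXiv:2304.12812.

\bibitem[Ran03]{Ran03}
A.~Ranicki, \emph{Noncommutative localization in topology}, arXiv:math/0303046.

\bibitem[Tho97]{Tho97}
R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem[TT90]{TT90}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Progr. Math. \textbf{88}, Birkh\"auser, 1990, 247--435.

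\bibitem[Wal78]{Wal78}
F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. (2) \textbf{108} (1978), 135--256.

\bibitem[Wal85]{Wal85}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Algebraic and geometric topology, Lecture Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
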